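\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathcal C}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\EOP}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Optimal Cyclic $(r,\delta)$ Locally Repairable Codes\\ Whose Length Is Not a Multiple of $r+\delta-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qiu, Zheng and Fu found optimal cyclic $(r,\delta)$ locally repairable codes (LRCs) of length $n$ with $(r+\delta-1)\nmid n$ and dimension $k\le 2r$, and asked whether their construction gives such codes with $k>2r$. We show that it does for $\lceil k/r\rceil=3$ and never for $\lceil k/r\rceil\geq4$. This follows from a classification of all optimal cyclic $(r,\delta)$-LRCs with $k>2r$ whose distance equals their BCH bound. For an arbitrary optimal cyclic LRC with $r$ minimal, we prove that $(r+\delta-1)\nmid n$ forces $r\lceil k/r\rceil-k\geq\binom{\lceil k/r\rceil}{2}$, unless $(k,r,\delta)=(7,3,2)$. This replaces a linear bound of Cai and Schwartz by a quadratic one. New codes from projective planes show that the bound describes exactly the possible pairs $(k,r)$ with $k\le 3r$.
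\end{abstract}

\section{Introduction}

Let $\C$ be an $[n,k,d]$ linear code over $\bF_q$ and let $\delta\ge2$. A nonempty set $S$ of coordinates is a \emph{repair set} if the punctured code $\C|_S$ has minimum distance at least $\delta$. If every coordinate lies in a repair set of size at most $r+\delta-1$, then $\C$ is an \emph{$(r,\delta)$ locally repairable code}, or $(r,\delta)$-LRC. The notion is due to Gopalan et al.~\cite{Gopalan} for $\delta=2$ and to Prakash et al.~\cite{Prakash} in general. Such a code satisfies
\begin{equation}\label{eq:bound}
d\le n-k+1-\left(\left\lceil \frac kr\right\rceil-1\right)(\delta-1),
\end{equation}
and it is \emph{optimal} if equality holds.

We call $r$ \emph{exact} if it is the least integer for which $\C$ is an $(r,\delta)$-LRC. By~(\ref{eq:bound}), an optimal $(r,\delta)$-LRC stays optimal, with the same value of $\lceil k/r\rceil$, when $r$ is lowered to its exact value. Divisibility of $n$ by $r+\delta-1$ is of interest only for exact $r$, since otherwise it can be destroyed merely by overstating $r$.

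The optimal cyclic LRCs of Tamo et al.~\cite{Tamo} and Chen et al.~\cite{Chen2018,Chen2019} use the cosets of a subgroup as repair sets, so they have $(r+\delta-1)\mid n$. Qiu, Zheng and Fu~\cite{QZF} unified these codes by writing the defining set as a product $AB$. Their generic construction has a parameter $s$ and gives an optimal code provided that $\lceil k/r\rceil=s+1$. For $s=1$ they obtained examples with $(r+\delta-1)\nmid n$. Whether this can happen for $s\geq2$ was left open, both for $n\mid(q-1)$ and for $n\mid(q+1)$ \cite[Remarks 4.6 and 5.10]{QZF}. In the opposite direction, write
\[
s=\lceil k/r\rceil-1,\qquad \Delta=(s+1)r-k .
\]
Cai and Schwartz~\cite{CS} proved that the repair sets of an optimal cyclic LRC are cosets when $s\geq2(\Delta+1)$. We know of no earlier example with $r$ exact, $k>2r$ and $(r+\delta-1)\nmid n$.

This paper proves three results on optimal cyclic $(r,\delta)$-LRCs with $r$ exact and $k>r$.
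\begin{itemize}
\item If $(r+\delta-1)\nmid n$, then $\Delta\ge\binom{s+1}{2}$ or $(k,r,\delta)=(7,3,2)$ (Corollary~\ref{cor:general}). So $s\ge\sqrt{2\Delta}$ can replace $s\ge 2(\Delta+1)$, apart from one genuine exception.
\item The codes with $s\geq2$ that meet the BCH bound form two explicit families (Theorem~\ref{thm:class}). One has cosets as repair sets. The other occurs only for $s=2$, for every $\delta$, and its repair sets overlap. This determines exactly when the construction of~\cite{QZF} succeeds for $s\ge2$ (Corollary~\ref{cor:QZF}) and answers their question over both kinds of field.
\item For $k\le3r$, every pair $(k,r)$ allowed by the first result occurs with $(r+\delta-1)\nmid n$ for some $\delta$ (Theorem~\ref{thm:pairs}).
\end{itemize}
We do not decide whether $(r+\delta-1)\nmid n$ is possible for codes with $s\geq3$ that do not meet the BCH bound.

Section~\ref{sec:pre} fixes notation and recalls earlier results. Section~\ref{sec:repair} studies the repair sets of arbitrary optimal cyclic LRCs. Section~\ref{sec:bch} contains the classification and its consequences for $n\mid(q\pm1)$. Section~\ref{sec:sharp} treats $k\le3r$, and Section~\ref{sec:end} states what remains open.

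\section{Preliminaries}\label{sec:pre}

\subsection{Cyclic codes and their exponent sets}

The following notation is used throughout.
\begin{itemize}
\item $[a,b]$ is the set of integers from $a$ to $b$.
\item $w=r+\delta-1$ and $\rho=\delta-1$.
\item $k=sr+v$ with $s\ge1$ and $1\le v\le r$, so that $\Delta=r-v<w$.
\item $K$ is the algebraic closure of $\bF_q$, and $\R_m$ is the group of $m$-th roots of unity in $K$.
\item For a set $X$ of coordinates, $\rk X=\dim\C|_X$ and $\eta(X)=|X|-\rk X$.
\end{itemize}
In this notation, an $(r,\delta)$-LRC is optimal if and only if
\begin{equation}\label{eq:opt}
n-d=k-1+s\rho=sw+v-1 .
\end{equation}
The distance and the repair sets depend only on the function $\rk$. They do not change if we extend scalars to $K$ or multiply coordinates by nonzero constants. Every translate of a repair set of a cyclic code is a repair set. Hence, for a cyclic code, $r$ is exact if and only if the smallest repair sets have size $w$.

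Suppose that $\gcd(n,q)=1$. Choose a primitive $n$-th root of unity $\alpha$ and label coordinate $i$ by $\alpha^i$, so that translation becomes multiplication in $\R_n$. If $\C$ has complete defining set $\Z\subset\R_n$, then over $K$ it is spanned by the vectors $(x^e)_{x\in\R_n}$ with $e$ in the \emph{exponent set}
\[
E=\{e\in\bZ_n : \alpha^{-e}\notin\Z\}.
\]
A subset $E\subset\bZ_n$ is the exponent set of a cyclic code over $\bF_q$ if and only if $qE=E$. Translating $E$ only rescales the coordinates. If $E\subset[0,D]$ with $D<n$, then $d\geq n-D$; this is the BCH bound.

We say that $\C$ \emph{meets the BCH bound} if $\Z$ contains $d-1$ consecutive powers of some primitive $n$-th root of unity. Equivalently, for a suitable $\alpha$, a translate of $E$ lies in $[0,n-d]$.

For $X\subset\R_n$ and $u\in K^X$ put $m_e(u)=\sum_{x\in X}u_xx^e$. The dual codewords supported in $X$ form the space
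\[
U(X)=\{u\in K^X : m_e(u)=0\ \text{for all } e\in E\},
\]
whose dimension is $\eta(X)$.

\subsection{Some known results on optimal cyclic $(r,\delta)$-LRCs}

\begin{lem}[{\cite[Theorem 4.1]{QZF}}]\label{lem:QZF}
Let $n\mid(q-1)$ and $\gcd(b,n)=1$. Let $i_1\geq m-1+\delta$, $i_{l+1}-i_l\geq\delta$ for $1\le l<s$, and $i_s\le n-\delta$. Put
\[
A=\{\alpha^{t+jb}: j\in[0,m-1]\cup\{i_1,\dots,i_s\}\},\qquad B=\{\alpha^{jb}: j\in[0,\delta-2]\}.
\]
Let $d_A^\perp$ be the dual distance of the cyclic code $\C_A$ with complete defining set $A$, and let $r=d_A^\perp-\delta+1$. The code $\C_{AB}$ with complete defining set $AB$ is an $(r,\delta)$-LRC of dimension $k=n-m+1-(s+1)(\delta-1)$. If $\lceil k/r\rceil=s+1$, then it is optimal and $d=m+\delta-1$.
\end{lem}

In this lemma $s$ is a free parameter; it agrees with our $s$ when the last hypothesis holds. The generic constructions for $n\mid(q+1)$ in \cite[Theorems 5.1 and 5.11]{QZF} are the codes of Lemma~\ref{lem:QZF} over $\bF_{q^2}$ that are defined over $\bF_q$.

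The next result is quoted only for comparison.

\begin{lem}[{\cite[Theorem 7]{CS}}]\label{lem:CS}
In an optimal cyclic $(r,\delta)$-LRC with $s\geq2(\Delta+1)$, two translates of a repair set of size at most $w$ are equal or disjoint.
\end{lem}

\section{Repair sets of optimal cyclic $(r,\delta)$-LRCs}\label{sec:repair}

In this section $\C$ is an optimal cyclic $(r,\delta)$-LRC with $r$ exact and $k>r$, and $S\subset\bZ_n$ is a repair set of size $w$. We do not assume $\gcd(n,q)=1$. By a \emph{translate} we mean a translate of $S$.

A sequence $S_1,\dots,S_j$ of translates is a \emph{chain} if no term is contained in the union of the preceding ones. Its \emph{overlap} is
\[
jw-|S_1\cup\dots\cup S_j|=\sum_{i=2}^j|S_i\cap(S_1\cup\dots\cup S_{i-1})| .
\]
The idea of bounding such overlaps is taken from \cite{Song,CMST,CS}. We include a proof of the form that we need.

\begin{lem}\label{lem:chain}
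Let $X$ be the union of a chain of length $j\le s+1$. Then $\eta(X)\geq j\rho$ and the overlap is at most $\Delta$. If $j\le s$, then $\eta(X)=j\rho$ and the chain can be extended.
\end{lem}

\pf Let $X$ be any set of coordinates, $S'$ a translate and $y=|S'\setminus X|$. Any $\rho$ coordinates in $S'$ are determined by the others. Therefore:
\begin{itemize}
\item[(a)] if $y\le\rho$, adjoining $S'$ to $X$ keeps the rank and raises $\eta$ by $y$;
\item[(b)] if $y>\rho$, it raises the rank by at most $y-\rho\le r$ and raises $\eta$ by at least $\rho$.
\end{itemize}
Suppose that $\rk X<k$. Adding $k-1-\rk X$ suitable coordinates to $X$ gives a set on which a nonzero codeword vanishes. So (\ref{eq:opt}) yields
\begin{equation}\label{eq:null}
\rk X<k\ \Longrightarrow\ \eta(X)\le s\rho .
\end{equation}
We claim that, for $0\le j\le s$,
\begin{equation}\label{eq:nullj}
\rk X\le jr\ \Longrightarrow\ \eta(X)\le j\rho .
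\end{equation}
For $j=s$ this follows from (\ref{eq:null}). For $j<s$, adjoin a translate that raises the rank. Then (b) applies, and (\ref{eq:nullj}) follows by downward induction on $j$.

Now let $X_i$ be the union of the first $i$ terms of a chain. Suppose that $i\le s$, $\rk X_i\le ir$ and $\eta(X_i)=i\rho$, as is true for $i=0$. By (\ref{eq:nullj}), the next term cannot fall under (a). Hence $\rk X_{i+1}\le(i+1)r$ and $\eta(X_{i+1})\geq(i+1)\rho$, with equality in the latter if $i+1\le s$. This proves the statements on $\eta$.

A chain of length at most $s$ has rank less than $k$, so it misses a coordinate and can be extended. A chain of length $s+1$ has rank $k$ by (\ref{eq:null}), so its union has at least $k+(s+1)\rho=(s+1)w-\Delta$ elements. Extending a chain does not decrease its overlap, and the lemma follows. \EOP

Call two distinct translates \emph{close} if they have at least $w/2$ common elements.

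\begin{lem}\label{lem:close}
Consider at most $s+1$ distinct translates. If no three of them are pairwise close, then they form a chain in any order.
\end{lem}

\pf Suppose not, and take a minimal subfamily in which some member lies in the union of the others. Let it have $c+1$ members and union $X$. Then $2\le c\le s$, and any $c$ members form a chain in any order. In particular $\eta(X)=c\rho$.

If some member were not covered by the others, listing it last would give a chain of length $c+1$ with union $X$, whence $\eta(X)\geq(c+1)\rho$. So every element of $X$ lies in at least two members, and $|X|\le(c+1)w/2$. Any $c$ members thus form a chain with overlap at least $(c-1)w/2$. As $\Delta<w$, we get $c=2$, and the three members are pairwise close. \EOP

\begin{theorem}\label{thm:general}
Suppose that $S$ is not a coset of a subgroup of $\bZ_n$. Let $\tau$ be the order of the group $H=\{a: S+a=S\}$.
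\begin{description}
\item[(1)] If $s=1$, then $\Delta\geq\tau$.
\item[(2)] If $s=2$, then $\Delta\geq\min\{3\tau,\,w/2\}$.
\item[(3)] If $s\geq3$, then $\Delta\geq\tau\binom{s+1}{2}$ and $n\geq\left(\binom s2+1\right)w$.
\end{description}
\end{theorem}

\pf The set $S$ is a union of $\bar w=w/\tau\geq2$ cosets of $H$. Let $a_1,\dots,a_{\bar w}\in S$ represent them. The translates $S+a_i$ are distinct, and
\begin{equation}\label{eq:commute}
a_i+a_l+H\subset(S+a_i)\cap(S+a_l).
\end{equation}
Applying Lemma~\ref{lem:chain} to $S+a_1,\ S+a_2$ proves (1). From now on let $s\ge2$.

\emph{Case 1: some $S+a$ is close to $S$.} Then $\Delta\geq w/2$, which suffices for (2). We show that this case cannot occur for $s\geq3$.

Put $X=S\cup(S+a)$. If $S+2a\not\subset X$, then $S,\ S+a,\ S+2a$ is a chain with overlap at least $w$, which is impossible. Hence $X+a=X$. Choose a translate $S'\not\subset X$; then also $S'+a\not\subset X$. Appending $S'$ or $S'+a$ to $S,\ S+a$ gives a chain, whose overlap is less than $w$. So each of $S'$ and $S'+a$ meets $X$ in fewer than $w/2$ elements. Thus no three of $S,\ S+a,\ S',\ S'+a$ are pairwise close. By Lemma~\ref{lem:close} these four translates form a chain. It contains two close pairs, so its overlap is at least $w$, a contradiction.

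\emph{Case 2: no two translates are close.} Then $\bar w\geq3$ by (\ref{eq:commute}), and any $s+1$ or fewer distinct translates form a chain. Let $j=\min\{s+1,\bar w\}$. By (\ref{eq:commute}), $S+a_i$ meets the union of $S+a_1,\dots,S+a_{i-1}$ in at least $i-1$ cosets of $H$. Hence $\Delta\geq\tau\binom j2$. If $j=\bar w$, this gives $\Delta\geq w$, which is false. So $j=s+1$, and the bounds on $\Delta$ follow.

It remains to bound $n$ in Case 2. There are $N=n/\tau$ translates, and each coordinate lies in $\bar w$ of them. Overlaps are multiples of $\tau$, hence at most $w-\tau$. Let $X_j$ be the union of a chain of length $j\le s$. The intersections of the other translates with $X_j$ have total size $\bar w|X_j|-jw$. This equals $\bar w(w-\tau)$ for $j=1$. For $j\geq2$ it is at least $\bar w(w-\tau)(j-1)$, because $|X_j|\geq jw-(w-\tau)$. Always choosing the next translate with the largest intersection, we obtain a chain of length $s+1$ showing that
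\[
w-\tau\ \geq\ \frac{\bar w(w-\tau)}{N}\Bigl(1+\sum_{j=2}^s(j-1)\Bigr).
\]
This is the stated bound on $n=\tau N$. \EOP

\begin{corollary}\label{cor:general}
If $\Delta<\binom{s+1}{2}$ and $(k,r,\delta)\neq(7,3,2)$, then every repair set of size $w$ is a coset of a subgroup of $\bZ_n$. In particular $(r+\delta-1)\mid n$.
\end{corollary}

\pf By Theorem~\ref{thm:general}, a counterexample has $s=2$ and $w/2\le\Delta\le2$. Since $\Delta\le r-1=w-\delta$, we get $4\le2\delta\le w\le4$. So $\delta=2$, $r=3$, $\Delta=2$ and $k=7$. \EOP

\begin{remark}
The hypothesis of Lemma~\ref{lem:CS} makes $r$ exact, since lowering $r$ by one would lower $\Delta$ by $s+1>\Delta$. So Corollary~\ref{cor:general} contains that lemma.
\end{remark}

\section{Optimal cyclic $(r,\delta)$-LRCs meeting the BCH bound}\label{sec:bch}

In this section $\gcd(n,q)=1$ and $s\geq2$.

\subsection{The classification}

Put $D=sw+v-1$ and suppose that $D<n$. We consider two types of data $(\tau,S_0)$:
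\begin{description}
\item[(I)] $\tau=w$, \ $w\mid n$, \ and $S_0=\R_w$;
\item[(II)] $s=2$, \ $\tau$ is a proper divisor of $w$, \ $(w+\tau)\mid n$, \ and $S_0=\R_{w+\tau}\setminus\R_\tau$.
\end{description}
In both cases $|S_0|=w$. Let
\begin{equation}\label{eq:E}
E=[0,D]\setminus\bigl(J+\{0,\tau,\dots,(s-1)\tau\}\bigr),\qquad J\subset[w+v-\tau,\,w-1],\quad |J|=\rho .
\end{equation}
We call $J$ \emph{admissible} if every $\rho\times\rho$ minor of the matrix $(x^h)_{h\in J,\,x\in S_0}$ is nonzero. An interval $J$ is always admissible, by the Vandermonde determinant.

\begin{theorem}\label{thm:class}
Let $k>2r$, and let $\C$ be a cyclic $[n,k]$ code over $\bF_q$. The following are equivalent.
\begin{description}
\item[(a)] $\C$ is an optimal $(r,\delta)$-LRC, $r$ is exact, and $\C$ meets the BCH bound.
\item[(b)] $D<n$ and, for a suitable $\alpha$, a translate of the exponent set of $\C$ has the form {\rm(\ref{eq:E})}, of type {\rm(I)} or {\rm(II)}, with $J$ admissible.
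\end{description}
When {\rm(a)} holds, every translate of the exponent set that lies in $[0,n-d]$ has this form, and the smallest repair sets are the translates of $S_0$.
\end{theorem}

We first record the local parity checks of these codes.

\begin{lem}\label{lem:checks}
Let $E$ be as in {\rm(\ref{eq:E})}. For $h\in J$, define $u^{(h)}\in K^{S_0}$ by $u^{(h)}_x=x^{-h}$ in type {\rm(I)} and by $u^{(h)}_x=x^{-h}(x^{-\tau}-1)$ in type {\rm(II)}. These $\rho$ vectors are linearly independent elements of $U(S_0)$. They are the rows of a parity-check matrix of an MDS code if and only if $J$ is admissible.
\end{lem}

\pf Let $e\in[0,D]$. In type (I), $m_e(u^{(h)})\neq0$ exactly when $e\equiv h\pmod w$, that is, when $e\in\{h,h+w,\dots,h+(s-1)w\}$. In type (II) the sum may be extended over $\R_{w+\tau}$. It is nonzero exactly when $e$ is congruent to $h$ or $h+\tau$ modulo $w+\tau$. Since $h<w$ and $h+w+\tau>D$, this means $e\in\{h,h+\tau\}$. This proves the first claim. The second holds because $S_0$ is closed under inversion and, in type (II), $x^{-\tau}\ne1$ on $S_0$. \EOP

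For the next three lemmas, assume (a) and translate the exponent set so that $E\subset[0,n-d]=[0,D]$. The set $\Gamma=[0,D]\setminus E$ has $s\rho$ elements. Let $S\subset\R_n$ be a repair set of size $w$, let $H=\R_\tau$ be its stabilizer, and put $U=U(S)$.

By Lemma~\ref{lem:chain}, $\dim U=\rho$, so $\C|_S$ is a $[w,r,\delta]$ MDS code. Hence nonzero vectors of $U$ have weight at least $r+1$. The same lemma shows that distinct translates of $S$ share at most $\Delta<r$ elements.

\begin{lem}\label{lem:holes}
The set $\Gamma$ is the union of sets $\Gamma_j\subset[jw+v,\,(j+1)w-1]$, $0\le j<s$, each of size $\rho$. For each $j$, the map $u\mapsto(m_h(u))_{h\in\Gamma_j}$ is an isomorphism from $U$ to $K^{\Gamma_j}$.
\end{lem}

\pf If $m_e(u)=0$ for $w$ consecutive integers $e$, then $u=0$. Hence any $w$ consecutive integers in $[0,D]$ include at least $\dim U=\rho$ elements of $\Gamma$. For $0\le j\le s$, the set $[0,D]\setminus[jw,jw+v-1]$ splits into $s$ intervals of length $w$. Each of these therefore contains exactly $\rho$ elements of $\Gamma$, and $[jw,jw+v-1]$ contains none. Take $\Gamma_j=\Gamma\cap[jw,(j+1)w-1]$. The stated map is injective between spaces of equal dimension. \EOP

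Write $\sigma(I)$ for the sum of the elements of a set $I$ of integers. The next identity is the main step. It rests on the observation that $S$ may be multiplied by any element of $K^*$, and not only by elements of $\R_n$.

\begin{lem}\label{lem:det}
We have $\sigma(\Gamma_{s-1})-\sigma(\Gamma_0)=(s-1)\tau\rho$.
\end{lem}

\pf Fix a basis $b_1,\dots,b_\rho$ of $U$, and let $M(\lambda)$ be the $s\rho\times\rho$ matrix $\bigl(\lambda^hm_h(b_i)\bigr)_{h\in\Gamma,\ 1\le i\le\rho}$. Fix $\lambda_2,\dots,\lambda_s\in K^*$ in distinct cosets of $\R_n$, and consider the polynomial
\[
\Phi(\lambda)=\det\bigl[\,M(\lambda)\mid M(\lambda_2)\mid\cdots\mid M(\lambda_s)\,\bigr].
\]
We count its nonzero roots in two ways. A linear combination of the columns is given by vectors $u_1,\dots,u_s\in U$. Its entry in row $h$ is $L(X^h)$, where
\[
L(f)=\sum_{j=1}^s\sum_{x\in S}u_{j,x}\,f(\lambda_jx),\qquad\lambda_1=\lambda .
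\]
Note that $L(X^e)=0$ for every $e\in E$.

\emph{The extreme terms.} Expand $\Phi$ along its first $\rho$ columns. A set $I\subset\Gamma$ of $\rho$ rows contributes a constant times $\lambda^{\sigma(I)}$. The least and greatest values of $\sigma(I)$ are attained only at $I=\Gamma_0$ and $I=\Gamma_{s-1}$. For these two sets, the minor in the first $\rho$ columns is nonzero by Lemma~\ref{lem:holes}.

The complementary minor is also nonzero. Indeed, a dependence among its columns gives a functional $L$ with $u_1=0$. This $L$ is supported on $(s-1)w$ distinct nonzero points. It vanishes on $X^e$ for all $e\in[w,D]$ if $I=\Gamma_0$, and for all $e\in[0,(s-1)w-1]$ if $I=\Gamma_{s-1}$. Each range contains $(s-1)w$ consecutive integers, so $u_2=\dots=u_s=0$. Hence $\Phi$ has exactly $\sigma(\Gamma_{s-1})-\sigma(\Gamma_0)$ nonzero roots, counted with multiplicity.

\emph{The location of the roots.} Let $\lambda\neq0$ and $\Phi(\lambda)=0$. Then for some $u_1,\dots,u_s$, not all zero, $L$ vanishes on all polynomials of degree at most $D$. It involves at most $sw\le D+1$ points, so its total coefficient at each point is zero. The set $\lambda S$ meets at most one of the disjoint sets $\lambda_2S,\dots,\lambda_sS$. Hence $u_1\ne0$, and $u_1$ cancels against a single $u_j$. Thus $|\lambda S\cap\lambda_jS|\geq r+1$, which forces $\lambda S=\lambda_jS$. So $\lambda$ is one of the $(s-1)\tau$ elements of $\lambda_2H\cup\dots\cup\lambda_sH$.

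\emph{The multiplicities.} Let $\lambda_0\in\lambda_jH$ with $j\geq2$. The group $H$ acts on $U$ by permuting coordinates, so $M(\lambda_0)$ and $M(\lambda_j)$ have the same column space. We may therefore replace the first block by $M(\lambda)-M(\lambda_0)$ without changing $\Phi$. This gives $\Phi(\lambda)=(\lambda-\lambda_0)^\rho\,\Psi(\lambda)$, where
\[
\Psi(\lambda_0)=\det\bigl[\,M'(\lambda_0)\mid M(\lambda_2)\mid\cdots\mid M(\lambda_s)\,\bigr].
\]
A dependence among these columns gives $u_1,\dots,u_s\in U$ for which the functional
\[
f\longmapsto\sum_{x\in S}u_{1,x}\,x\,f'(\lambda_0x)+\sum_{i=2}^s\sum_{x\in S}u_{i,x}\,f(\lambda_ix)
\]
vanishes on $X^h$ for $h\in\Gamma$. It also vanishes on $X^e$ for $e\in E$, hence on all polynomials of degree at most $D$.

By the Chinese remainder theorem, a polynomial of degree less than $sw$ can take arbitrary values on $\lambda_2S\cup\dots\cup\lambda_sS$ and have arbitrary first derivatives on $\lambda_0S=\lambda_jS$. This holds in every characteristic. So all the $u_i$ are zero, and $\Psi(\lambda_0)\neq0$. Each of the $(s-1)\tau$ elements is thus a root of multiplicity exactly $\rho$. \EOP

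\begin{lem}\label{lem:shape}
The set $E$ has the form {\rm(\ref{eq:E})} with $J=\Gamma_0$, of type {\rm(I)} or {\rm(II)}, and $S$ is a translate of $S_0$.
\end{lem}

\pf Every element of $\Gamma_{s-1}$ exceeds every element of $\Gamma_0$ by more than $(s-2)w$. So Lemma~\ref{lem:det} gives $(s-1)\tau>(s-2)w$. Since $\tau\mid w$, we have $\tau=w$ whenever $s\geq3$.

Suppose first that $\tau=w$. After a translation $S=\R_w$, and then $m_{h+w}=m_h$ on $U$. By Lemma~\ref{lem:holes}, $\Gamma$ consists of those $h\in[0,D]$ for which $m_h$ is not identically zero on $U$. Hence $\Gamma_j=\Gamma_0+jw$, and we have type (I).

Suppose now that $\tau<w$, so that $s=2$ and $\bar w=w/\tau\geq2$. Under the action of $H$, the space $U$ is the direct sum of the eigenspaces
\[
U_a=\{u\in U: u_{\zeta x}=\zeta^{-a}u_x\ \text{for all }\zeta\in H,\ x\in S\},\qquad a\in\bZ_\tau .
\]
For $u\in U_a$ we have $m_h(u)=0$ unless $h\equiv a\pmod\tau$. By Lemma~\ref{lem:holes}, each of $\Gamma_0$ and $\Gamma_1$ has exactly $\rho_a=\dim U_a$ elements in the class $a$. All elements of $\Gamma_1$ exceed those of $\Gamma_0$, so this class contributes at least
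\[
\tau\bigl(1+3+\dots+(2\rho_a-1)\bigr)=\tau\rho_a^2
\]
to $\sigma(\Gamma_1)-\sigma(\Gamma_0)$. The total is $\tau\sum_a\rho_a$ by Lemma~\ref{lem:det}. Therefore every $\rho_a\le1$ and $\Gamma_1=\Gamma_0+\tau$. As $\min\Gamma_1\geq w+v$, we also get $\Gamma_0\subset[w+v-\tau,w-1]$.

It remains to find $S$. Take $h\in\Gamma_0$ and a nonzero $u$ in the eigenspace of the class of $h$. For $e\in[0,D]$, we have $m_e(u)\neq0$ exactly when $e\in\{h,h+\tau\}$. Let $P(Y)=\sum_{j=0}^{\bar w}p_jY^j$ be the monic polynomial whose roots are the $\bar w$ distinct values $x^\tau$, $x\in S$. Then $\sum_jp_j\,m_{e+j\tau}(u)=0$ for every $e$.

Take $e=h-i\tau$ with $0\le i<\bar w$. All the indices then lie in $[0,D]$, and we get $p_im_h(u)+p_{i+1}m_{h+\tau}(u)=0$. With $\gamma=-m_{h+\tau}(u)/m_h(u)$ this gives
\[
P(Y)=\frac{Y^{\bar w+1}-\gamma^{\bar w+1}}{Y-\gamma}.
\]
Since $P$ has $\bar w\geq2$ simple roots, one of them differs from $\gamma$, and so the characteristic does not divide $\bar w+1$. The roots of $P$ are therefore $\gamma\zeta,\dots,\gamma\zeta^{\bar w}$, where $\zeta$ has order $\bar w+1$. They lie in $\R_{n/\tau}$, and there are at least two of them, so $\zeta,\gamma\in\R_{n/\tau}$. Hence $(w+\tau)\mid n$. Writing $\gamma=\lambda^\tau$ with $\lambda\in\R_n$, we obtain $S=\lambda(\R_{w+\tau}\setminus\R_\tau)$. This is type (II). \EOP

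\noindent{\bf Proof of Theorem~\ref{thm:class}.} Assume (a). Lemma~\ref{lem:shape} gives the form of $E$. The vectors of Lemma~\ref{lem:checks} span $U(S_0)$, and $\C|_{S_0}$ is MDS, so $J$ is admissible. The set $\Gamma$ determines $\tau$, as the difference between its $(\rho+1)$-st and its first element. Hence all repair sets of size $w$ are translates of the same $S_0$.

Assume (b). By Lemma~\ref{lem:checks}, $S_0$ is a repair set, so $\C$ is an $(r,\delta)$-LRC. Also $|E|=sr+v$ and $d\geq n-D$. By (\ref{eq:bound}) and (\ref{eq:opt}), $\C$ is optimal with $d=n-D$, so it meets the BCH bound.

Finally let $r'\le r$ be the exact locality, and put $w'=r'+\delta-1$. Then (a) holds for $r'$ with the same $s$, so the same set $E$ has the form (\ref{eq:E}) for $w'$. The sets $J$ and the numbers $\tau$ in the two descriptions agree, since they are determined by $\Gamma$. Both $w$ and $w'$ are multiples of $\tau$, and $J\subset[w-\tau,w-1]\cap[w'-\tau,w'-1]$. Hence $w=w'$. \EOP

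\subsection{Codes of length $n$ for $n\mid(q-1)$}

When $n\mid(q-1)$, every subset of $\bZ_n$ is an exponent set over $\bF_q$.

\begin{corollary}\label{cor:param}
Let $k>2r$ and $\delta\ge2$. There is an optimal cyclic $(r,\delta)$-LRC of dimension $k$, with $r$ exact and $w\nmid n$, that meets the BCH bound if and only if $w$ has a divisor $\tau$ with
\[
k-2r+\delta-1\le\tau<w .
\]
In that case $\lceil k/r\rceil=3$. One may take $n=\nu(w+\tau)$ for any $\nu\geq2$ not divisible by $w/\tau$, and any $q$ with $n\mid(q-1)$.
\end{corollary}

\pf Such a code must have type (II), and a set $J$ as in (\ref{eq:E}) exists only if $v+\rho\le\tau$. Conversely, the displayed condition gives $s=2$ and $v+\rho\le\tau$, so we may take for $J$ an interval. We have $D<2(w+\tau)\le n$. Since $w/\tau$ and $w/\tau+1$ are coprime, $w\mid n$ if and only if $(w/\tau)\mid\nu$. \EOP

We can now say exactly when the hypothesis of Lemma~\ref{lem:QZF} holds.

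\begin{corollary}\label{cor:QZF}
In Lemma~\ref{lem:QZF}, let $s\geq2$. Then $\lceil k/r\rceil=s+1$ if and only if there are integers $w,\tau$ satisfying {\rm(I)} or {\rm(II)} such that
\[
i_{l+1}-i_l=\tau\ \ (1\le l<s),\qquad \max\{i_1-m+1,\ n-i_s\}\le w,\qquad sw\le n-m-\delta+1 .
\]
In that case $d_A^\perp=w$ and $r$ is exact. In particular, $(r+\delta-1)\nmid n$ occurs for $s=2$ and every $\delta\ge2$, and never for $s\geq3$.
\end{corollary}

\pf We may assume $t=0$ and $b=1$. Label the coordinates by powers of $\alpha^{-1}$, and subtract $m+\delta-2$ from the exponents. The exponent set $E$ of $\C_{AB}$ then consists of $[0,D]$, $D=n-m-\delta+1$, with the intervals $[i_l-m-\delta+2,\ i_l-m]$ removed. The displayed conditions say exactly that $E$ has the form (\ref{eq:E}) with $v=D+1-sw\geq1$.

If $\lceil k/r\rceil=s+1$, then $\C_{AB}$ is optimal with $d=n-D$. Theorem~\ref{thm:class}, applied with the exact locality, gives the conditions.

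Conversely, suppose that they hold. By Theorem~\ref{thm:class} the exact locality is $r'=w-\rho$, and $\lceil k/r'\rceil=s+1$. It remains to show that $d_A^\perp=w$. Lemma~\ref{lem:QZF} gives $d_A^\perp\geq w$. Let $h=\min J$, and let $u=u^{(h)}$ be the vector of weight $w$ from Lemma~\ref{lem:checks}. For $0\le j\le\delta-2$ we have $m_{e+j}(u^{(h+j)})=m_e(u)$. So $m_e(u)\neq0$ implies that $e,e+1,\dots,e+\delta-2$ all lie outside $E$ modulo $n$. The blocks of $AB$ are separated from each other, so such an $e$ corresponds to an element of $A$. Thus, after undoing the rescaling of coordinates, $u$ lies in the dual of $\C_A$ over $K$, and $d_A^\perp\le w$.

The last assertion follows from Corollary~\ref{cor:param}, for instance with $\tau=\delta$, $w=2\delta$, $v=1$ and $\nu=3$. \EOP

\begin{example}
Let $q=17$, $n=16$, $\delta=2$, $A=\{1,\alpha,\alpha^2,\alpha^8,\alpha^{10}\}$ and $B=\{1\}$. The conditions of Corollary~\ref{cor:QZF} hold with $m=3$, $s=2$, $\tau=2$ and $w=6$. So $\C_{AB}$ is an optimal cyclic $[16,11,4]$ code with exact locality $r=5$, and $6\nmid16$.
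\end{example}

\subsection{Codes of length $n$ for $n\mid(q+1)$}

Here $E$ is an exponent set over $\bF_q$ if and only if $E=-E$. Corollary~\ref{cor:QZF} applies over $\bF_{q^2}$, so the constructions of \cite{QZF} again give $w\mid n$ whenever $s\geq3$. For $s=2$ we have the following codes.

\begin{corollary}\label{cor:q+1}
Let $n\mid(q+1)$, and let $\tau$ be a proper divisor of $w$ with $(w+\tau)\mid n$ and $n>w+\tau$. Let $v\geq1$ be such that $\tau-v-\rho$ is even and nonnegative, and suppose that $n$ or $v$ is odd. Then there is an optimal cyclic $(r,\delta)$-LRC over $\bF_q$ with $r$ exact and parameters $[n,\ 2r+v,\ n-2w-v+1]$.
\end{corollary}

\pf Take type (II) with $J=[a,a+\rho-1]$, where $a=w+(v-\tau-\rho)/2$. Then $J\subset[w+v-\tau,w-1]$, and the set (\ref{eq:E}) satisfies $D-E=E$. Since $n$ is odd or $D=2w+v-1$ is even, there is an integer $c$ with $2c\equiv-D\pmod n$. Then $E+c=-(E+c)$ in $\bZ_n$, and Theorem~\ref{thm:class} applies. \EOP

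\begin{example}\label{ex:18}
{\rm(1)} Let $q=17$, $n=18$, $\delta=2$, $w=4$, $\tau=2$ and $v=1$. The zeros $\alpha^{\pm1},\alpha^5,\alpha^6,\dots,\alpha^{13}$ define an optimal cyclic $[18,7,10]$ code with exact locality $r=3$, and $4\nmid18$. So the exception in Corollary~\ref{cor:general} occurs.

{\rm(2)} Let $q=23$, $n=24$, $\delta=3$, $w=9$, $\tau=3$ and $v=1$. The zeros $\alpha^{\pm1},\alpha^{\pm2},\alpha^{10},\dots,\alpha^{14}$ define an optimal cyclic $(7,3)$-LRC with parameters $[24,15,6]$, and $9\nmid24$.

Both lengths are even. No example of even length with $n\mid(q+1)$ and $w\nmid n$ was found in \cite[Remark 5.10]{QZF}.
\end{example}

\section{Optimal cyclic $(r,\delta)$-LRCs with $k\le3r$}\label{sec:sharp}

We now show that Corollary~\ref{cor:general} is sharp for $s\le2$. In both constructions below the exponent set contains $[0,r-1]$. Any $r$ coordinates are then independent, so every repair set has at least $r+\delta-1$ elements.

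\begin{prop}\label{prop:s1}
Let $r<k<2r$ and $\delta\geq2$. There is an optimal cyclic $(r,\delta)$-LRC of dimension $k$ with $r$ exact and $w\nmid n$.
\end{prop}

\pf Let $p$ be a prime divisor of $w$. In characteristic $p$ the polynomial $X^w-X-1$ has a set $S$ of $w$ distinct nonzero roots. Choose $n\geq w+v$ prime to $p$ with $S\subset\R_n$, and a power $q$ of $p$ with $n\mid(q-1)$. Then $w\nmid n$.

Take $E=[0,r-1]\cup[w,w+v-1]$. On $S$ we have $x^{w+j}=x^{j+1}+x^j$, and $v\le r-1$. So $\C|_S$ is a $[w,r,\delta]$ Reed--Solomon code. The BCH bound gives $n-d\le w+v-1$, so $\C$ is optimal. \EOP

For $s=2$, Corollary~\ref{cor:param} shows that codes meeting the BCH bound cannot cover all pairs $(k,r)$ with $\Delta\geq3$. We use instead the lines of a projective plane, in Singer's cyclic description~\cite{Singer}.

\begin{theorem}\label{thm:plane}
Let $r\geq4$ and $1\le v\le r-3$, and let $\ell\geq(r-1)^2$ be a prime power. Put
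\[
q=\ell^3,\qquad n=\ell^2+\ell+1,\qquad w=\ell+1,\qquad \delta=w-r+1 .
\]
The cyclic code over $\bF_q$ with exponent set
\[
E=[0,r-1]\cup[w,\,w+r-2]\cup[2w,\,2w+v]
\]
is an optimal $(r,\delta)$-LRC of dimension $2r+v$. Moreover, $r$ is exact and $\gcd(w,n)=1$.
\end{theorem}

\pf We have $|E|=2r+v$, $2w+v<n$ and $n=\ell w+1$. The map $y\mapsto x=y^{\ell-1}$ identifies $\bF_q^*/\bF_\ell^*$ with $\R_n$. Consider the subset
\[
\Pi=\{(1:x:x^w):x\in\R_n\}=\{(y:y^\ell:y^{\ell^2}):y\in\bF_q^*\}
\]
of the projective plane over $K$, and the map $\varphi(Y_0:Y_1:Y_2)=(Y_2^\ell:Y_0^\ell:Y_1^\ell)$. If $\beta_1,\beta_2,\beta_3$ is a basis of $\bF_q$ over $\bF_\ell$, then the vectors $(\beta_i,\beta_i^\ell,\beta_i^{\ell^2})$ form a basis of $K^3$. In this basis, $\varphi$ is the Frobenius map over $\bF_\ell$ and $\Pi$ is the set of $\bF_\ell$-rational points. In the original coordinates, $\varphi$ permutes the three coordinate points cyclically.

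The codewords are the evaluations of the polynomials $f(x)=F(x,x^w)$, where
\[
F(X,Z)=P_0(X)+P_1(X)Z+P_2(X)Z^2,\qquad \deg P_0\le r-1,\quad\deg P_1\le r-2,\quad\deg P_2\le v .
\]
The total degree of $F$ is at most $r-1$. The line $Y_0+Y_1+Y_2=0$ is $\varphi$-stable, so the set $S=\{x\in\R_n: x^w=-1-x\}$ has $w$ elements. On $S$, each $f$ agrees with a polynomial of degree at most $r-1$. So $\C|_S$ is a $[w,r,\delta]$ Reed--Solomon code.

By (\ref{eq:opt}), it remains to show that a nonzero $f$ has at most $2w+v-1$ roots in $\R_n$. Suppose not. Since $\deg f\le2w+v$, the polynomial $f$ has degree $2w+v$, and all its roots are simple and lie in $\R_n$. In particular $P_2\ne0$ and $f(0)\neq0$.

Let $G$ be an irreducible factor of $F$ over $K$, of total degree $e\le r-1$ and of degree $j\in\{1,2\}$ in $Z$. Let $\mathcal G$ be the projective curve that it defines. The polynomial $G(x,x^w)$ divides $f$, and it has degree at least $jw$ because $e<w$. So $\mathcal G$ contains at least $jw>e^2$ points of $\Pi$. These points also lie on $\varphi(\mathcal G)$, so $\varphi(\mathcal G)=\mathcal G$ by B\'ezout's theorem.

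Since $f(0)\ne0$, the curve $\mathcal G$ misses $(1:0:0)$. Being $\varphi$-stable, it also misses $(0:0:1)$, which means that $e=j$. An irreducible conic over $\bF_\ell$ has only $w<2w$ rational points, so $e=j=1$.

Thus $F$ is divisible by a product of two linear factors, each of which defines a $\varphi$-stable line. These lines have a common point $(1:x:x^w)\in\Pi$. Then $x$ is a multiple root of $f$, a contradiction. \EOP

\begin{example}
For $r=4$, $v=1$ and $\ell=9$, we obtain an optimal cyclic $(4,7)$-LRC over $\bF_{729}$ with parameters $[91,9,71]$.
\end{example}

\begin{remark}
The codes of Theorem~\ref{thm:plane} do not meet the BCH bound, since in Theorem~\ref{thm:class} the number $\tau\geq v+\rho\geq2$ divides $\gcd(w,n)$. So that hypothesis cannot be removed from the classification for $s=2$.
\end{remark}

\begin{theorem}\label{thm:pairs}
Let $k>r$, and suppose that $k\le3r$ or $r\le6$. There is an optimal cyclic $(r,\delta)$-LRC of dimension $k$ with $r$ exact and $(r+\delta-1)\nmid n$, for some $\delta$, $n$ and $q$, if and only if
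\[
k\le2r-1,\qquad\text{or}\qquad 2r+1\le k\le3r-3,\qquad\text{or}\qquad(k,r)=(7,3).
\]
\end{theorem}

\pf Necessity follows from Corollary~\ref{cor:general}; note that $s\geq3$ would require $r-1\geq\Delta\geq6$. The three cases are realized by Proposition~\ref{prop:s1}, Theorem~\ref{thm:plane} and Example~\ref{ex:18}(1), respectively. \EOP

\section{Concluding remark}\label{sec:end}

We have classified the optimal cyclic $(r,\delta)$-LRCs with $k>2r$ that meet the BCH bound, which settles the question of Qiu, Zheng and Fu. For arbitrary optimal cyclic LRCs, we have determined the pairs $(k,r)$ that allow $(r+\delta-1)\nmid n$ when $k\le3r$ or $r\le6$.

The remaining question is whether an optimal cyclic LRC with $r$ exact and $k>3r$ can have $(r+\delta-1)\nmid n$. We have not resolved it. By Theorems~\ref{thm:general} and~\ref{thm:class}, such a code would satisfy $\Delta\geq\binom{s+1}{2}$ and $n\geq\bigl(\binom s2+1\bigr)(r+\delta-1)$, and it could not meet the BCH bound.

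\begin{thebibliography}{99}

\bibitem{CMST} H. Cai, Y. Miao, M. Schwartz and X. Tang, On optimal locally repairable codes with super-linear length, \emph{IEEE Trans. Inf. Theory} 66 (2020).

\bibitem{CS} H. Cai and M. Schwartz, A bound on the minimal field size of LRCs, and cyclic MR codes that attain it, \emph{IEEE Trans. Inf. Theory} 69 (2023); arXiv:2201.00344.

\bibitem{Chen2019} B. Chen, W. Fang, S.-T. Xia and F.-W. Fu, Constructions of optimal $(r,\delta)$ locally repairable codes via constacyclic codes, \emph{IEEE Trans. Commun.} 67 (2019).

\bibitem{Chen2018} B. Chen, S.-T. Xia, J. Hao and F.-W. Fu, Constructions of optimal cyclic $(r,\delta)$ locally repairable codes, \emph{IEEE Trans. Inf. Theory} 64 (2018); arXiv:1609.01136.

\bibitem{Gopalan} P. Gopalan, C. Huang, H. Simitci and S. Yekhanin, On the locality of codeword symbols, \emph{IEEE Trans. Inf. Theory} 58 (2012).

\bibitem{Prakash} N. Prakash, G. M. Kamath, V. Lalitha and P. V. Kumar, Optimal linear codes with a local-error-correction property, \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012.

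\bibitem{QZF} J. Qiu, D. Zheng and F.-W. Fu, New constructions of optimal cyclic $(r,\delta)$ locally repairable codes from their zeros, \emph{IEEE Trans. Inf. Theory} 67 (2021); arXiv:2007.14752. Numbering refers to the arXiv version.

\bibitem{Singer} J. Singer, A theorem in finite projective geometry and some applications to number theory, \emph{Trans. Amer. Math. Soc.} 43 (1938), 377--385.

\bibitem{Song} W. Song, S. H. Dau, C. Yuen and T. J. Li, Optimal locally repairable linear codes, \emph{IEEE J. Sel. Areas Commun.} 32 (2014); arXiv:1307.1961.

\bibitem{Tamo} I. Tamo, A. Barg, S. Goparaju and R. Calderbank, Cyclic LRC codes, binary LRC codes, and upper bounds on the distance of cyclic codes, \emph{Int. J. Inf. Coding Theory} 3 (2016); arXiv:1603.08878.

\end{thebibliography}

\end{document}
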